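\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\he}{\widehat{e}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\comod}{\mathsf{CoMod}}
\newcommand{\one}{\mathbf{1}}

\title{Rigidification of Comodules over Connected Coalgebras}
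\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a connected, degreewise flat differential graded coalgebra over a commutative ring. We show that strict connective $C$-comodules model the homotopy coherent ones if and only if one explicit completed cobar complex is a resolution. This extends P\'eroux's theorem for simply connected coalgebras over finite products of fields. The property is not invariant under quasi-isomorphism. It holds for every connected model of $C$ exactly when the powers of the augmentation ideal in the zeroth homology of the cobar algebra stabilize. We also determine when it holds for some connected model, and we construct a comodule that cannot be rigidified over any connected model.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Rigidifying coactions}
Under mild hypotheses, homotopy coherent modules over a strict algebra have the same homotopy theory as strict modules \cite[4.3.3.17]{HA}. The proof does not dualize, because tensor products do not commute with the totalizations that resolve a comodule.

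Let $C$ be a non-negatively graded differential graded coalgebra over a commutative ring $\kk$, flat in each degree. Inverting the quasi-isomorphisms between strict non-negatively graded right comodules, we obtain a comparison functor
\[
\gamma_C\colon \comod_C[\mathsf W^{-1}]\longrightarrow \mathcal{C}\mathit{oMod}_C(\D^{\geq 0}(\kk))
\]
to the $\infty$-category of homotopy coherent comodules in connective $H\kk$-modules. Call $C$ \emph{rigidifying} if $\gamma_C$ is an equivalence. P\'eroux proved that $C$ is rigidifying when $\kk$ is a finite product of fields, $C_0=\kk$ and $C_1=0$ \cite[Theorem 3.1]{Per}. He also proved an unbounded version, over any commutative ring, for coalgebras that are perfect as complexes \cite[6.4.7]{PhD}. On the negative side, an example of Kaledin, discussed in \cite{Pos}, shows that a quasi-isomorphism of differential graded coalgebras need not induce an equivalence on derived categories of strict comodules. For coalgebras themselves, Petersen, Roca i Lucio and Yalin have proved rectification over cofibrant operads when $\kk$ is a field \cite{PRY1}.

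\subsection*{The role of completion}
When $C_1=0$, each degree of the cobar resolution involves only finitely many word lengths, and the proof in \cite{Per} rests on this. In general the cobar construction has to be completed; compare \cite{PRY2}, where Lurie's cobar functor is identified with the completed one. We show that rigidification holds exactly when this completion preserves homology with trivial coefficients. This is an algebraic form of the condition by which Bousfield and Kan define good spaces \cite{BK}.

\subsection*{Results}
From now on $\kk$ is any commutative ring. Suppose that $C$ is \emph{connected}, that is, $C_0=\kk$. Let $A$ be its cobar algebra, and let $V$ be the free $\kk$-module of countably infinite rank, in degree zero. Put
\[
\hA=\prod_{n\geq0}(s^{-1}\oC)^{\otimes n},\qquad \hO(V)=\prod_{n\geq 0}V\otimes (s^{-1}\oC)^{\otimes n},
\]
with the cobar differentials, and write $\otimes_\tau$ for the usual twisted tensor product.

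\begin{thm}[Theorem \ref{thm:main} and Proposition \ref{prop:countable}]\label{A}
For a connected coalgebra $C$, the following are equivalent:
\begin{enumerate}
\item $\gamma_C$ is an equivalence;
\item $\gamma_C$ is fully faithful;
\item the augmentation $\hO(V)\otimes_\tau C\to V$ is a quasi-isomorphism.
\end{enumerate}
If $\kk$ is a field and $C$ has countable dimension, they hold if and only if $\hA\otimes_\tau C\to \kk$ is a quasi-isomorphism.
\end{thm}

In particular $C$ is rigidifying whenever each $C_n$ is finitely generated projective, with no condition on $C_1$ beyond this (Corollary \ref{cor:finite}).

The target of $\gamma_C$ is invariant under quasi-isomorphisms of $C$, but the source is not. A \emph{connected model} of $C$ is a coalgebra joined to $C$ by a zigzag of quasi-isomorphisms of connected, degreewise flat coalgebras. Let $\m$ be the augmentation ideal of $H_0(A)$.

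\begin{thm}[Theorems \ref{thm:some} and \ref{thm:all}, Proposition \ref{prop:ft}]\label{B}
Let $C$ be a connected coalgebra.
\begin{enumerate}
\item Every connected model of $C$ is rigidifying if and only if $\m^n=\m^{n+1}$ for some $n$.
\item Some connected model of $C$ is rigidifying if and only if $\hO(V)\Lo_{\hA}\kk\to V$ is an equivalence. This is the case if $\kk$ is Noetherian and each $H_n(C)$ is finitely generated.
\end{enumerate}
\end{thm}

If $C_1=0$ then $\m=0$, so (i) contains P\'eroux's theorem and removes its hypothesis on $\kk$. Since $\m/\m^2\cong H_1(C)$, it also covers every connected coalgebra with $H_1(C)=0$. The homology of a circle has both rigidifying and non-rigidifying models (Example \ref{ex:circle}). The last possibility also occurs, and in a strong form.

\begin{thm}[Theorem \ref{thm:none}]
Let $\kk$ be a field and let $C$ be the homology coalgebra of a countably infinite wedge of circles. There is a homotopy coherent $C$-comodule with underlying complex $\kk\oplus\Sigma\kk$ that is not equivalent to a strict non-negatively graded comodule over any connected model of $C$.
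\end{thm}

\subsubsection*{On chains of spaces}
For the chains on a reduced simplicial set with fundamental group $\pi$, the condition in Theorem \ref{B}(i) says that the powers of the augmentation ideal of $\kk[\pi]$ stabilize. It holds if $\pi$ is perfect, or if $\pi$ is finite and $\kk$ is a field. Over a field the simplicial set need only be connected (Example \ref{ex:spaces}). These cases parallel the goodness results of \cite[Ch.~VII]{BK}; nilpotence plays a related role in Dwyer's convergence theorem \cite{Dwy}.

\subsubsection*{On the remaining hypotheses}
Flatness is what allows us to regard $C$ as a coalgebra for the derived tensor product, and it is automatic in \cite{Per}. We do not classify the non-connected rigidifying coalgebras, although Theorem \ref{thm:nonconn} provides many of them. Examples \ref{ex:unb} and \ref{ex:nonconn} show that Corollary \ref{cor:finite} fails for unbounded comodules and for non-connected coalgebras.

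\subsection*{Outline}
Section \ref{s:cobar} collects the properties of the completed cobar construction. The criterion is proved in Section \ref{s:crit}, and its dependence on the model is studied in Section \ref{s:change}. Section \ref{s:counter} contains the counterexamples.

\subsection*{Notation}
\begin{enumerate}[label=(\arabic*)]
\item Complexes are graded homologically, and $\otimes$ means $\otimes_\kk$. A complex is \emph{$n$-connective} if its homology vanishes below degree $n$, and \emph{connective} if it is $0$-connective.
\item A \emph{coalgebra} $(C,\Delta,\varepsilon)$ is a coassociative, counital, non-negatively graded differential graded coalgebra that is flat in each degree. Strict comodules are right comodules, non-negatively graded unless called unbounded. We use Sweedler notation.
\item For a differential graded algebra $A$, we write $\D(A)$ for the derived $\infty$-category of unbounded right modules and $\D^{\geq0}(A)$ for its connective part.
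\item The letter $V$ always denotes $\bigoplus_{\mathbb N}\kk$. Koszul signs that do not affect an argument are written $\pm$.
\end{enumerate}

\section{The completed cobar resolution}\label{s:cobar}

Let $C$ be a connected coalgebra. Then $C=\kk\oplus\oC$ with $\oC=\ker\varepsilon$, the elements of $C_1$ are primitive cycles, and every complex has a trivial coaction. We recall some classical constructions, which are valid over any commutative ring \cite[Part II]{HMS}.

The cobar algebra $A=T(s^{-1}\oC)$ is augmented, non-negatively graded and degreewise flat. It is spanned by words $[c_1|\cdots|c_n]$, and we put $[1]=0$. For a comodule $M$ and a right $A$-module $W$, let
\[
\Omega(M)=M\otimes_\tau A,\qquad KW=W\otimes_\tau C .
\]
Their differentials are the tensor differentials plus the terms $x\otimes a\mapsto\pm x_{(0)}\otimes[x_{(1)}]a$ and $w\otimes c\mapsto \pm w[c_{(1)}]\otimes c_{(2)}$. The functor $\Omega$ from comodules to modules is left adjoint to $K$. We add a subscript $C$ to $A$, $\Omega$ and $K$ when the coalgebra varies.

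The unit $j\colon M\to K\Omega(M)$ is the two-sided cobar resolution. The augmentation of $A$ and the counit of $C$ give a chain map $e\colon K\Omega(M)\to M$ with $ej=\id$, and
\begin{equation}\label{eq:h}
dh+hd=\id-je,\qquad h(x[c_1|\cdots|c_n]\otimes c)=\pm\varepsilon(c)\,x[c_1|\cdots|c_{n-1}]\otimes c_n ,
\end{equation}
where $h=0$ for $n=0$. The mirror image of $h$ shows that $\Omega(C)\to\kk$ is a homotopy equivalence.

\begin{defi}
Let $\Omega^{\geq n}(M)\subseteq \Omega(M)$ be the submodule spanned by the words of length at least $n$. Put
\[
\hO(M)=\lim_n\Omega(M)/\Omega^{\geq n}(M),\qquad \hA=\hO(\kk).
\]
Then $\hA$ is an augmented algebra, $\hO(M)$ is a right $\hA$-module, and $e$ extends to $\he_M\colon K\hO(M)\to M$. An $A$-module is \emph{trivial} if $A$ acts through its augmentation, and \emph{nilpotent} if it has a finite filtration with trivial quotients.
\end{defi}

The quotient $\Omega^{\geq n}(M)/\Omega^{\geq n+1}(M)$ is the trivial module $M\otimes(s^{-1}\oC)^{\otimes n}$ with the tensor differential. As $h$ lowers length by one, it extends to $\lim_nK(\Omega(M)/\Omega^{\geq n}(M))$, so this limit is homotopy equivalent to $M$. Likewise $\hO(C)\simeq\kk$. However, $h$ need not extend to the comodule $K\hO(M)$, in which the last tensor product is not completed.

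\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item On unbounded modules, $K$ is exact and preserves sums and quasi-isomorphisms. There is a natural equivalence $KW\simeq W\Lo_A\kk$.
\item The functor $\hO$ is exact and preserves quasi-isomorphisms. A quasi-isomorphism of connected coalgebras induces quasi-isomorphisms on $\Omega(M)/\Omega^{\geq n}(M)$ and on $\hO(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The subcomplexes $W\otimes C_{\leq p}$ exhaust $KW$, with quotients $W\otimes C_p$. So the first claim of (i) follows from flatness. The second follows since $KW=W\otimes_AKA$ and $e\colon KA\to\kk$ is a quasi-isomorphism of left $A$-modules. The claims of (ii) hold for the quotients $M\otimes(s^{-1}\oC)^{\otimes n}$ by flatness, hence for each finite stage. They pass to the limit because the transition maps are surjective.
\end{proof}

The next statement is a formal variant of the usual Koszul duality between comodules and modules; compare \cite{Pos}.

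\begin{lem}\label{lem:loc}
The functor $K$ exhibits $\comod_C[\mathsf W^{-1}]$ as the localization of $\D^{\geq0}(A)$ at the maps inverted by $-\Lo_A\kk$.
\end{lem}

\begin{proof}
Let $\mathsf S$ be the class of maps of non-negatively graded $A$-modules that $K$ sends to $\mathsf W$. The unit $j$ lies in $\mathsf W$. Hence $\Omega(\mathsf W)\subseteq\mathsf S$, and the counit lies in $\mathsf S$ by a triangle identity. So $\Omega$ and $K$ induce inverse equivalences between the localizations at $\mathsf W$ and at $\mathsf S$. Now apply Lemma \ref{lem:basic}(i).
\end{proof}

Let $S$ be $A$ or $\hA$. The projection $\hO(M)\to M$ is $S$-linear for the trivial action on $M$, so it induces
\begin{equation}\label{eq:test}
\hO(M)\Lo_S\kk\longrightarrow M .
\end{equation}
For $S=A$ this map is $\he_M$.

\begin{lem}\label{lem:dev}
If \eqref{eq:test} is an equivalence for $M=V$, then it is an equivalence for every comodule $M$.
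\end{lem}

\begin{proof}
Let $\Psi(M)$ be its cofiber. By Lemma \ref{lem:basic}, $\Psi$ inverts quasi-isomorphisms and sends short exact sequences to cofiber sequences. If $M$ is zero below degree $n$, so is $\hO(M)$, and then $\Psi(M)$ is $n$-connective.

The brutal truncations $M_{<n}$ are subcomodules, and their successive quotients are shifts of the trivial comodules $M_i$. Thus if $\Psi(M_i)=0$ for all $i$, then $\Psi(M)\simeq\Psi(M/M_{<n})$ for all $n$, and so $\Psi(M)=0$.

Countably generated free modules are retracts of $V$. For any free module $P$, the module $\hO(P)$ is the directed union of the $\hO(P')$, where $P'$ is spanned by a countable subset of a basis. Hence $\Psi(P)=0$. The previous paragraph, applied to a free resolution, shows that $\Psi$ vanishes on all $\kk$-modules. Applying it again gives the lemma.
\end{proof}

\section{A criterion for rigidification}\label{s:crit}

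For the moment let $C$ be any coalgebra. Non-negative complexes of flat modules act on unbounded complexes by the tensor product, and this action preserves quasi-isomorphisms in each variable. Localizing it \cite{Hin} gives the action of $\D^{\geq0}(\kk)$ on $\D(\kk)$. We obtain a functor $\gamma$ from unbounded strict comodules to
\[
\CC=\mathcal{C}\mathit{oMod}_C(\D(\kk))=\mathcal{M}\mathit{od}_C(\D(\kk)^{\mathsf{op}})^{\mathsf{op}}.
\]
It is natural in $C$ and inverts quasi-isomorphisms. Let $\CC^{\geq0}\subseteq\CC$ be the full subcategory of comodules with connective underlying complex. The functor $\gamma_C$ is the induced functor $\comod_C[\mathsf W^{-1}]\to\CC^{\geq0}$.

We use the following facts, which are dual to results of \cite[\S\S4.2.3, 4.2.4, 4.7.2]{HA}. The forgetful functor $U\colon\CC\to\D(\kk)$ is conservative and creates colimits and finite limits, so $\CC$ is stable. It has a right adjoint $R$ with $UR\simeq-\otimes C$, and $\id\otimes\varepsilon$ induces $\gamma(T\otimes C)\simeq RT$. Every $X$ in $\CC$ is the totalization of its cofree resolution $(RU)^{\bullet+1}X$. We write $X/X'$ for the cofiber of a map $X'\to X$.

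\begin{lem}\label{lem:tower}
Let $X=X_0\leftarrow X_1\leftarrow\cdots$ be a tower in $\CC$. Suppose that all the maps $UX_{n+1}\to UX_n$ are null, or that the connectivity of $UX_n$ tends to infinity. Then $X\simeq\lim_nX/X_n$.
\end{lem}

\begin{proof}
In both cases $\lim_n(UX_n\otimes C^{\otimes p})=0$ for every $p\geq0$. Applying $R$ gives $\lim_n(RU)^{p+1}X_n=0$. Totalizing over $p$ gives $\lim_nX_n=0$.
\end{proof}

The \emph{Adams tower} of $X$ is obtained by letting $X_{n+1}$ be the fiber of the unit $X_n\to RUX_n$. The underlying map of the unit is split by $\id\otimes\varepsilon$. So $UX_{n+1}\to UX_n$ is null, and
\begin{equation}\label{eq:adams}
UX_{n+1}\simeq\Sigma^{-1}UX_n\Lo\mathsf{fib}(\varepsilon).
\end{equation}

For the rest of this section $C$ is connected. Let $F=\gamma K\colon\D(A)\to\CC$. Since $UF\simeq-\Lo_A\kk$, the functor $F$ preserves colimits, and so has a right adjoint $G$. The composite $GR$ is right adjoint to $UF$, so it equips a complex with the trivial action.

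\begin{prop}\label{prop:G}
\leavevmode
\begin{enumerate}
\item The unit $W\to GFW$ is an equivalence if $W$ is nilpotent.
\item For a strict comodule $M$, the unit at $\Omega(M)$ is equivalent to the inclusion $\Omega(M)\to\hO(M)$.
\item If $X\in\CC^{\geq0}$, then $GX$ is connective, and there are a free $\kk$-module $P$ and a map $F\Omega(P)\to X$ that is surjective on $H_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By exactness we may take a trivial module $T$. Then $KT=T\otimes C$, and $\id\otimes\varepsilon$ identifies $FT$ with $RT$. For any $W'$ the composite
\[
\Map(W',T)\longrightarrow\Map(FW',FT)\simeq\Map(W'\Lo_A\kk,T)
\]
is the adjunction equivalence for extension of scalars. So the first map is an equivalence.

(ii) The map $e$ vanishes on $K\Omega^{\geq1}(M)$. By \eqref{eq:h}, $h$ is therefore a null-homotopy of each inclusion $K\Omega^{\geq n+1}(M)\to K\Omega^{\geq n}(M)$. Lemma \ref{lem:tower} and (i) give equivalences under $\Omega(M)$:
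\[
GF\Omega(M)\simeq\lim_nGF\big(\Omega(M)/\Omega^{\geq n}(M)\big)\simeq\lim_n\Omega(M)/\Omega^{\geq n}(M)\simeq\hO(M).
\]

(iii) Let $(X_n)$ be the Adams tower, so that $GX\simeq\lim_nG(X/X_n)$. This tower starts at $G(X/X_1)\simeq UX$. Its successive fibers $GRUX_n\simeq UX_n$ are connective by \eqref{eq:adams}. Hence its terms are connective and its maps are surjective on $H_0$. By the Milnor sequence, $GX$ is connective and
\[
\pi_0\Map(FA,X)=H_0(GX)\longrightarrow H_0(UX)
\]
is surjective. This map is induced by $U$ and the equivalence $UFA\simeq\kk$. A sum of copies of $FA=F\Omega(\kk)$ therefore gives the required map.
\end{proof}

Let $\Phi(X)$ be the underlying complex of the cofiber of the counit $FGX\to X$. The functor $\Phi$ is exact, and it preserves connective objects by (iii). By a triangle identity, $\Phi(FW)=0$ if and only if $F$ inverts the unit at $W$. So $\Phi(FW)=0$ for nilpotent $W$. Since $e$ is a quasi-isomorphism, (ii) gives
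\begin{equation}\label{eq:Phi}
\Phi(F\Omega(M))=0\iff \he_M\text{ is a quasi-isomorphism.}
\end{equation}

\begin{thm}\label{thm:main}
Let $C$ be a connected coalgebra over a commutative ring. The following are equivalent:
\begin{enumerate}
\item $\gamma_C$ is an equivalence;
\item $\gamma_C$ is fully faithful;
\item $\he_M$ is a quasi-isomorphism for every comodule $M$;
\item $\he_V\colon\hO(V)\otimes_\tau C\to V$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (iii) is equivalent to (iv) by Lemma \ref{lem:dev}. Recall that a functor with a right adjoint is the localization at the maps it inverts if and only if the right adjoint is fully faithful \cite[7.1.17, 7.1.18]{Cis}.

Assume (ii), and let $\CC'\subseteq\CC^{\geq0}$ be the essential image of $\gamma_C$. By Lemma \ref{lem:loc}, $F\colon\D^{\geq0}(A)\to\CC'$ is a localization. By Proposition \ref{prop:G}(iii), the restriction of $G$ is its right adjoint. Hence $\Phi$ vanishes on $\CC'$, and \eqref{eq:Phi} gives (iii).

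Assume (iii), and let $X\in\CC^{\geq0}$. Choose $F\Omega(P)\to X$ surjective on $H_0$. Its cofiber has the form $\Sigma X'$ with $X'\in\CC^{\geq0}$, and $\Phi(X)\simeq\Sigma\Phi(X')$ by \eqref{eq:Phi}. By induction on $n$, all values of $\Phi$ on $\CC^{\geq0}$ are $n$-connective, so they vanish. Thus $G$ is fully faithful on $\CC^{\geq0}$, and $F\colon\D^{\geq0}(A)\to\CC^{\geq0}$ is the localization at the maps it inverts. As $U$ is conservative, these are the maps inverted by $-\Lo_A\kk$. Now Lemma \ref{lem:loc} gives (i).
\end{proof}

\begin{cor}\label{cor:finite}
A connected coalgebra that is finitely generated projective in each degree is rigidifying.
\end{cor}

\begin{proof}
Each $-\otimes C_p$ commutes with products, and each degree of $K\hO(V)$ involves finitely many $p$. So $K\hO(V)=\lim_nK(\Omega(V)/\Omega^{\geq n}(V))$, and $h$ extends to it.
\end{proof}

In the countable case, the argument of Banach's open mapping theorem replaces $V$ by $\kk$.

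\begin{prop}\label{prop:countable}
A connected coalgebra of countable dimension over a field is rigidifying if and only if $\he_\kk\colon\hA\otimes_\tau C\to\kk$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Only sufficiency remains to be shown. Write $C$ as the union of a chain of finite-dimensional differential graded subcoalgebras $D_r\supseteq C_0$, and let $T_r$ be the kernel of $\hA\otimes_\tau D_r\to\kk$. The length filtration makes $T_r$ complete and metrizable in each degree, with continuous differential, and its open subspaces have countable codimension. By hypothesis $\bigcup_rT_r$ is acyclic. The kernel of $\he_V$ is the union over $r$ of the complexes of null sequences in $T_r$. So we must show that a null sequence $(z_i)$ in the space $Z$ of $q$-cycles of $T_r$ is the boundary of a null sequence in some $T_s$.

For $s\geq r$, the space $Y_s=\{y\in(T_s)_{q+1}:dy\in Z\}$ is complete, and $Z=\bigcup_sdY_s$. By Baire's theorem, $dY$ is non-meager in $Z$ for some $Y=Y_s$. Let $Y^n$ be the length filtration of $Y$, and let $Z^n$ be the closure of $dY^n$. The space $Y$ is a countable union of subspaces $Y^n+E$ with $E$ finite-dimensional. So one of the subspaces $Z^n+dE$ is non-meager. Finite-dimensional subspaces of the Hausdorff, linearly topologized space $Z/Z^n$ are discrete and closed. Hence this $Z^n+dE$ is closed, therefore open, and $Z^n$ is open too.

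It follows that $Z^n=dY^n+Z^{n+1}$ for all $n$. Iterating this and summing in the complete space $Y$ gives $Z^n=dY^n$. Thus every $dY^n$ is open, and for large $i$ we can write $z_i=dy_i$ with $y_i\to0$ in $Y$. The finitely many remaining $z_i$ become boundaries after enlarging $s$.
\end{proof}

\section{Change of coalgebras}\label{s:change}

A quasi-isomorphism of coalgebras induces an equivalence on $\CC$ that commutes with $U$. We now determine how the property of being rigidifying varies with the model. The coalgebra $C$ is connected throughout this section.

\subsection{Finding a Rigidifying Model}

\begin{thm}\label{thm:some}
Some connected model of $C$ is rigidifying if and only if
\begin{equation}\label{eq:S}
\hO(V)\Lo_{\hA}\kk\longrightarrow V\quad\text{is an equivalence.}
\end{equation}
In that case there is a quasi-isomorphism $C\to C'$ to a connected rigidifying coalgebra such that every class in the augmentation ideal of $H_0(\hA_{C'})$ has the form $[c]$ with $c\in C'_1$. Over a field, one can take for $C'$ the bar construction of $\hA$.
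\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}(ii), condition \eqref{eq:S} does not depend on the connected model. If $C$ is rigidifying, then $\hA\Lo_A\kk\simeq\kk$ as left $\hA$-modules by Theorem \ref{thm:main}. Hence $\hO(V)\Lo_{\hA}\kk\simeq\hO(V)\Lo_A\kk\simeq V$.

Conversely, assume \eqref{eq:S}. Factor $A\to\hA$ through a quasi-isomorphism $E\to\hA$ of augmented algebras, with $E$ non-negatively graded and degreewise flat. This can be done by freely adjoining generators to $A$; over a field we may take $E=\hA$. The normalized bar construction $C'=BE$ is a connected coalgebra. Let $f\colon C\to C'$ be adjoint to $A\to E$.

The map of flat resolutions $C\otimes_\tau A\to BE\otimes_\tau E$ of $\kk$ shows that $f$ represents the map $\kk\Lo_A\kk\to\kk\Lo_E\kk\simeq\kk\Lo_{\hA}\kk$. Since $\Omega(C)\simeq\hO(C)\simeq\kk$, this is equivalent to the first map in
\[
\Omega(C)\Lo_A\kk\longrightarrow\hO(C)\Lo_{\hA}\kk\longrightarrow C .
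\]
The composite is the equivalence $e$, and the second map is an equivalence by Lemma \ref{lem:dev}. So $f$ is a quasi-isomorphism.

The bar-cobar counit $A_{C'}\to E$ is a quasi-isomorphism \cite[Part II]{HMS}, hence so is the composite $q\colon A_{C'}\to\hA$. Being a map of augmented algebras, $q$ preserves the length filtrations, so it extends to $\widehat q\colon\hA_{C'}\to\hA$. The composite of $\widehat q$ with the quasi-isomorphism $\hA\to\hA_{C'}$ induced by $f$ is the identity on $A$, and thus on $\hA$. So $\widehat q$ is a quasi-isomorphism, and therefore so is $A_{C'}\to\hA_{C'}$. Condition \eqref{eq:S} for $C'$ is now condition (iv) of Theorem \ref{thm:main}, and $C'$ is rigidifying. Finally, $H_0(\hA_{C'})\cong H_0(E)$, and $C'_1$ is the suspension of the augmentation ideal of $E_0$. This gives the claim about classes.
\end{proof}

Recall that a connective complex is \emph{almost perfect} if it is quasi-isomorphic to a non-negative complex of finitely generated projective modules. Over a Noetherian ring this means that each homology module is finitely generated.

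\begin{prop}\label{prop:ft}
If the underlying complex of $C$ is almost perfect, then \eqref{eq:S} holds.
\end{prop}

\begin{proof}
Let $N=\lim_nK(A/\Omega^{\geq n}(\kk))$. It is a complete filtered left $\hA$-module with $\gr^nN=(s^{-1}\oC)^{\otimes n}\otimes C$. We construct a semifree left module $Q=\hA\otimes P$, with $P$ non-negatively graded and free of finite rank in each degree, and a map $\phi\colon Q\to N$ such that $\gr^0\phi\colon P\to C$ is a quasi-isomorphism. Here $Q$ is filtered by length in $\hA$, and is complete.

Suppose that the generators of degree less than $i$ have been chosen so that the cone $Y$ of $\phi$ has $\gr^0Y$ $i$-connective; for $i=0$ we start with $Q=0$. As $\gr^0Y$ is almost perfect, $H_i(\gr^0Y)$ is finitely generated. Every $\gr^nY=(s^{-1}\oC)^{\otimes n}\otimes\gr^0Y$ is $i$-connective and $Y$ is complete, so $H_i(Y)\to H_i(\gr^0Y)$ is surjective. Lift finitely many generators to cycles of $Y$, and kill these by adjoining generators of degree $i$ to $Q$. Then $\gr^0Y$ becomes $(i+1)$-connective, which completes the induction.

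All the $\gr^n\phi$ are now quasi-isomorphisms. So $Q\to N\to\kk$ is a semifree resolution, and $V\otimes\phi$ induces a quasi-isomorphism of completions. The completion of $V\otimes Q$ is $\hO(V)\otimes_{\hA}Q$, since $P$ has finite rank in each degree. The completion of $V\otimes N$ is equivalent to $V$ by \eqref{eq:h}.
\end{proof}

\subsection{Rigidifying over Every Model}
Let $\Lambda=H_0(A)$, with augmentation ideal $\m$. Put $\hL=\lim_n\Lambda/\m^n$, and let $J_n$ be the kernel of $\hL\to\Lambda/\m^n$. We have $\Lambda/\m^n=H_0(A/\Omega^{\geq n}(\kk))$. So the tower $(\Lambda/\m^n)$ does not depend on the connected model, by Lemma \ref{lem:basic}(ii), and $H_0(\hA)\to\hL$ is surjective, by the Milnor sequence.

We need two lemmas. The first uses Quillen's plus construction, applied to modules.

\begin{lem}\label{lem:plus}
Suppose that $\m^n=\m^{n+1}$. Let $W\in\D^{\geq0}(A)$, and let $W'$ be the fiber of $W\to H_0(W)/H_0(W)\m^n$. There is a map $W'\to W^+$, inverted by $F$, with $W^+$ $1$-connective.
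\end{lem}

\begin{proof}
The module $W'$ is connective, with $H_0(W')=H_0(W)\m^n$. Hence $H_0(UFW')=H_0(W')/H_0(W')\m=0$. Choose a free $\kk$-module $P$ and a map $P\otimes A\to W'$ that is surjective on $H_0$. Its cofiber $W''$ is $1$-connective, and there is a cofiber sequence $UFW'\to UFW''\to\Sigma P$. Both maps in
\[
H_1(W'')\longrightarrow H_1(UFW'')\longrightarrow P
\]
are surjective. A section of the composite defines a map $\Sigma P\otimes A\to W''$ whose image under $UF$ splits the cofiber sequence. Its cofiber $W^+$ has the required properties.
\end{proof}

The second lemma builds into the coalgebra the telescope that Bass used to study $T$-nilpotence \cite{Bass}.

\begin{lem}\label{lem:tel}
Let $c_1,c_2,\ldots\in C_1$ be such that $[c_1|\cdots|c_r]\neq0$ in $H_0(\hA)$ for all $r$. Let $C^\sharp$ be the sum of $C$ and the free module on elements $y_i$ of degree $2$ and $z_i$ of degree $3$, for $i\geq1$, with
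\[
dz_i=y_i,\qquad\Delta y_i=y_i\otimes1+1\otimes y_i,\qquad\Delta z_i=z_i\otimes1+1\otimes z_i+c_i\otimes y_{i+1}.
\]
Then $C^\sharp$ is a connected model of $C$ that is not rigidifying.
\end{lem}

\begin{proof}
The formulas define a coalgebra because the $c_i$ and $y_i$ are primitive cycles. The projection $C^\sharp\to C$ is a quasi-isomorphism of coalgebras. By Lemma \ref{lem:basic}, $K_{C^\sharp}\hA_{C^\sharp}$ is quasi-isomorphic to $K_{C^\sharp}\hA$, where $[y_i]$ and $[z_i]$ act on $\hA$ by zero. This last complex has the direct summand $\hA\otimes\langle y_i,z_i\rangle$, in which
\[
d(a\otimes y_i)=da\otimes y_i,\qquad d(a\otimes z_i)=da\otimes z_i\pm a\otimes y_i\pm a[c_i]\otimes y_{i+1}.
\]
The homology of this summand in degree $2$ is the colimit of the right multiplications
\[
H_0(\hA)\xrightarrow{\ \pm[c_1]\ }H_0(\hA)\xrightarrow{\ \pm[c_2]\ }\cdots .
\]
By hypothesis $1$ has nonzero image in this colimit. So $\he_\kk$ is not a quasi-isomorphism for $C^\sharp$, and Theorem \ref{thm:main} applies.
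\end{proof}

\begin{thm}\label{thm:all}
Every connected model of $C$ is rigidifying if and only if $\m^n=\m^{n+1}$ for some $n$.
\end{thm}

\begin{proof}
Suppose that $\m^n=\m^{n+1}$. All connected models share this property, so it suffices to treat $C$. Let $W$ be connective. The module $H_0(W)/H_0(W)\m^n$ is nilpotent, so Lemma \ref{lem:plus} gives
\[
\Phi(FW)\simeq\Phi(FW')\simeq\Phi(FW^+)\simeq\Sigma\,\Phi(F\Sigma^{-1}W^+),
\]
with $\Sigma^{-1}W^+$ connective. By induction, $\Phi(FW)$ is $r$-connective for every $r$ and every connective $W$, so it vanishes. Taking $W=\Omega(V)$, we conclude by \eqref{eq:Phi} and Theorem \ref{thm:main}.

Now suppose that $\m^n\neq\m^{n+1}$ for all $n$. We look for a model that is not rigidifying, so we may assume that $C$ is rigidifying. Replace $C$ by the model $C'$ of Theorem \ref{thm:some}. Then every element of $J_1$ is the image of some $[c]$ with $c\in C_1$. By Lemma \ref{lem:tel}, it is enough to find $a_1,a_2,\ldots\in J_1$ with $a_1\cdots a_r\neq0$ for all $r$.

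The product $J_1^{\mathbb N}$ is completely metrizable, and the subsets $Z_r=\{(a_i):a_1\cdots a_r=0\}$ are closed. Suppose that $(a_i)$ is an interior point of $Z_r$. Then there is an $N\geq1$ such that $(a_1+b_1)\cdots(a_r+b_r)=0$ for all $b_i\in J_N$. Taking the alternating sum over all ways of replacing some of the $b_i$ by zero gives $b_1\cdots b_r=0$. So $\m^{Nr}$ maps to zero in $\hL$, whence $\m^{Nr}=\m^{Nr+1}$, a contradiction. Thus each $Z_r$ is nowhere dense, and Baire's theorem gives a sequence outside all of them.
\end{proof}

\begin{ex}\label{ex:circle}
Let $\kk\neq0$, and let $C=\kk\oplus\kk x$ with $|x|=1$ be the homology of a circle. It is rigidifying by Corollary \ref{cor:finite}. Here $\hA=\kk[[t]]$ with $t=[x]$, so Lemma \ref{lem:tel} applies with $c_i=x$. Thus $C^\sharp$ is not rigidifying, and the quasi-isomorphism $C^\sharp\to C$ does not induce an equivalence on the homotopy theories of strict comodules.
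\end{ex}

\subsection{Models That Are Not Connected}
Over the rings considered in \cite{Per}, the positive half of Theorem \ref{thm:all} needs no hypothesis on the degree zero part of the model. The tower of fibrations below is patterned on the one in \cite[Theorem 2.5]{Per}.

\begin{thm}\label{thm:nonconn}
Let $\kk$ be a finite product of fields. A coalgebra $D$ is rigidifying in each of the following cases:
\begin{enumerate}
\item $\varepsilon\colon H_0(D)\to\kk$ is an isomorphism and $H_1(D)=0$;
\item $D$ is joined by quasi-isomorphisms of coalgebras to a connected coalgebra with $\m^n=\m^{n+1}$ for some $n$.
\end{enumerate}
\end{thm}

\begin{proof}
We claim that each $X\in\CC^{\geq0}$ has a tower $X=X_0\leftarrow X_1\leftarrow\cdots$ with $X_i/X_{i+1}\simeq RT_i$, where $UX_i$ and $T_i$ are connective and their connectivities tend to infinity. In case (i), the Adams tower will do, by \eqref{eq:adams}. In case (ii), we may work over the connected coalgebra, where $X\simeq FW$ with $W$ connective by Theorem \ref{thm:all}. For $0\leq i\leq n$, let $X_i$ be the image under $F$ of the fiber of $W\to H_0(W)/H_0(W)\m^i$. Then $T_i=H_0(W)\m^i/H_0(W)\m^{i+1}$ for $i<n$, and $X_n$ is $1$-connective by Lemma \ref{lem:plus}. Repeat the construction with $\Sigma^{-1}X_n$, suspend, and continue. This proves the claim.

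By \cite[Proposition 2.2]{Per}, $\comod_D$ has a model structure whose cofibrations are the monomorphisms and whose weak equivalences are the quasi-isomorphisms, and $-\otimes D$ is right Quillen. Call a strict comodule $N$ \emph{local} if $\Map(M,N)\to\Map(\gamma M,\gamma N)$ is an equivalence for every $M$ in $\comod_D[\mathsf W^{-1}]$. A cofree comodule $T\otimes D$ is local, since both sides are $\Map(UM,T)$.

Represent $T_i$ by a complex with zero differential. We construct fibrant local comodules $N_i$ with $\gamma N_i\simeq X/X_i$, starting from $N_0=0$. The comodule $X/X_{i+1}$ is the fiber of a map $X/X_i\to R\Sigma T_i$. Its adjoint is represented by a chain map $N_i\to\Sigma T_i$, so the map itself is represented by a colinear map $N_i\to\Sigma T_i\otimes D$. Let $N_{i+1}\to N_i$ be the pullback of the surjective fibration $\mathsf{Cone}(T_i)\otimes D\to\Sigma T_i\otimes D$. The resulting square is a homotopy pullback both in $\comod_D$ and in $\D(\kk)$. Therefore $N_{i+1}$ is local, and $\gamma N_{i+1}\simeq X/X_{i+1}$ over $X/X_i$.

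The kernel of $N_{i+1}\to N_i$ is $T_i\otimes D$, so this tower of fibrations is eventually constant in each degree. Its degreewise limit $N$ is thus a comodule, and is the homotopy limit of the tower in $\comod_D$. Applying Lemma \ref{lem:tower} to the kernels of $N\to N_i$ and to the $X_i$ gives $\gamma N\simeq\lim_i\gamma N_i\simeq X$. In particular $N$ is local, and $\gamma_D$ is essentially surjective.

Finally, given any $M$, choose a local $N$ and an equivalence $\gamma M\simeq\gamma N$. It lifts to a map $M\to N$, which is an equivalence because it is an isomorphism on homology. So every object is local, and $\gamma_D$ is fully faithful.
\end{proof}

\begin{ex}\label{ex:spaces}
Let $C$ be the normalized chain coalgebra of a reduced simplicial set with fundamental group $\pi$, and let $I$ be the augmentation ideal of $\kk[\pi]$. In terms of the generators $g_x=1\pm[x]$, one for each edge $x$, the relations of $\Lambda$ read $g_{d_1\sigma}=g_{d_2\sigma}g_{d_0\sigma}$, one for each $2$-simplex $\sigma$. The $g_x$ are invertible modulo $\m^n$, so $\Lambda/\m^n\cong\kk[\pi]/I^n$. Hence $C$ is rigidifying whenever $I^n=I^{n+1}$ for some $n$. Over a field, the same holds for any connected simplicial set, by collapsing a maximal tree and applying Theorem \ref{thm:nonconn}. In particular it holds for the normalized singular chains, over a field, of a path-connected space with finite or perfect fundamental group.
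\end{ex}

\section{Comodules that cannot be rigidified}\label{s:counter}

In this section $\kk$ is a field. The last step of the next proof is a variant of the standard example of a completion that is not complete \cite[Tag 05JA]{Stacks}.

\begin{thm}\label{thm:none}
Let $C=\kk\oplus\langle x_1,x_2,\ldots\rangle$, with each $x_n$ in degree $1$. There is an $X\in\CC^{\geq0}$ with $UX\simeq\kk\oplus\Sigma\kk$ that lies outside the essential image of $\gamma_{C'}$ for every connected model $C'$ of $C$.
\end{thm}

\begin{proof}
For any connected coalgebra, put $\one=FA\simeq\gamma(\kk)$ and let $\Gamma=\pi_0\Map(\one,\one)$, a ring under composition. Proposition \ref{prop:G} gives a map $\theta\colon\Gamma\cong H_0(\hA)\to\hL$. If $p_n\colon A\to\Lambda/\m^n$ is the projection, then $\theta(g)$ is characterized by the equations $F(p_n)\circ g=F(\theta(g)\cdot p_n)$. It follows that $\theta$ is a ring homomorphism, and that it sends the endomorphism induced by left multiplication by $a\in\Lambda$ to the image of $a$. It is also natural for quasi-isomorphisms $\phi$ of connected coalgebras, since $\id\otimes\phi$ identifies the two functors $F$ on nilpotent modules.

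For the given $C$, the algebra $A$ is free on the elements $t_n=[x_n]$ of degree zero, so $\theta$ is an isomorphism onto $\hL=\hA$. It is then an isomorphism for every connected model, and we use it to identify $\Gamma$ with $\hL$. Let
\[
f=\sum_{n\geq1}t_n^{\,n+1}\in J_2,
\]
and let $X$ be the cofiber of $f\colon\one\to\one$. Since $Uf=0$, we have $UX\simeq\kk\oplus\Sigma\kk$.

Suppose that $X\simeq\gamma M$ for a strict comodule $M$ over a connected model $C'$, and let $\m'$ be the ideal associated with $C'$. Choose a cycle $z$ generating $H_1(M)$. Its coaction is $z\otimes1+\sum_{i=1}^\ell m_i\otimes c_i$, with $c_i\in C'_1$ and linearly independent $m_i\in M_0$. Let $M'$ be the subcomodule spanned by $z$ and the $m_i$. Then $\Omega(M')$ is the cone of a map $A_{C'}\to A_{C'}^\ell$ with components $a_i=\pm[c_i]$. So $\gamma M'$ is the cofiber of $(a_i)\colon\one\to\one^\ell$.

The composite $\one^\ell\to\gamma M'\to X\to\Sigma\one$ is null, because $G\one$ is connective. Hence $\gamma M'\to X$ extends to a map of cofiber sequences. This gives $u,g_1,\ldots,g_\ell\in\Gamma$ with
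\[
fu=\sum_ig_ia_i .
\]
Since $H_1(M')\to H_1(UX)$ is an isomorphism, $u$ has nonzero constant term. Separating the constant terms of $u$ and the $g_i$, we find that $f$ is congruent modulo $J_1^2$ to the image of some $a\in\m'$. Here $J_1^2\subseteq J_2$ consists of finite sums of products. The image of $a$ lies in $J_2$, so $a\in(\m')^2$. Therefore $f\in J_1^2$.

Write $f=\sum_{i=1}^rv_iw_i$ with $v_i,w_i\in J_1$. Let $\partial_n$ be the continuous operator that deletes an initial letter $t_n$ from a word and kills all other words. Then $t_n^{\,n}=\partial_nf=\sum_i(\partial_nv_i)w_i$. Pass to the commutative quotient $\kk[[t_1,\ldots,t_{r+1}]]$. There the $r$ elements $w_i$ generate a proper ideal containing a power of each of the $r+1$ variables. This contradicts Krull's height theorem.
\end{proof}

We end with the two examples announced in the introduction.

\begin{ex}[Unbounded comodules]\label{ex:unb}
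Let $C=\kk\oplus\langle x_1,x_2,\ldots\rangle$ have zero differential, with $x_n$ primitive of degree $n+1$. It is simply connected, cocommutative and finite-dimensional in each degree. We show that the comparison functor for unbounded comodules is not fully faithful.

The proofs of Lemma \ref{lem:loc}, of \eqref{eq:Phi}, and of (ii)$\Rightarrow$(iii) in Theorem \ref{thm:main} apply to unbounded comodules, with $\D(A)$ in place of $\D^{\geq0}(A)$. So full faithfulness would make $\he_M$ a quasi-isomorphism for every unbounded $M$. Let $M$ be the trivial comodule with zero differential and basis $m_n$ in degree $-n^2$, for $n\geq1$. Put $z=\sum_nm_n[x_n]^n\in\hO(M)_0$. Then $z\otimes1$ is a cycle killed by $\he_M$. The boundaries in $K\hO(M)$ are the finite sums $\sum_nw_n[x_n]\otimes1$, and their words have only finitely many different last letters. So $z\otimes1$ is not a boundary.
\end{ex}

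\begin{ex}[Non-connected coalgebras]\label{ex:nonconn}
Let $E$ be the dual of $\kk[t]/(t^2)$, in degree zero. Let $N$ be the acyclic complex $\kk\to E\to\kk$ in degrees $2,1,0$, regarded as a symmetric bicomodule. Let $D=E\oplus N$ be the coalgebra whose comultiplication on $N$ is the sum of the two coactions. The projection $D\to E$ is a quasi-isomorphism. It induces a Quillen adjunction whose right adjoint is the cotensor product $-\,\square_ED$. The $E$-comodule $\kk$ is fibrant, because maps $M\to\kk$ depend only on $H_0(M)$. The counit $\kk\,\square_ED\to\kk$ has the three-dimensional kernel $\kk\,\square_EN$, so it is not a quasi-isomorphism. Thus the adjunction is not a Quillen equivalence, and the finite-dimensional coalgebras $D$ and $E$ are not both rigidifying.
\end{ex}

\end{document}
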